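\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\PCSP}{\operatorname{PCSP}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Promise Constraint Satisfaction:\\ A Short Proof of the Symmetric Boolean Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brakensiek and Guruswami proved that a Boolean promise CSP with symmetric relations and negations is either polynomial-time solvable or $\NP$-hard, and they characterized the tractable cases by their polymorphisms. We give a short, self-contained proof of this theorem.

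The structural part was previously a case analysis over four normal forms, combined with an argument based on the Frobenius coin problem. We replace it by a single test on a partition of the coordinates and a direct construction of a Parity minor. Hardness follows by a reduction from 3-SAT that uses neither the PCP theorem nor parallel repetition. It includes a half-page proof of the required form of Barto and Kozik's Baby PCP theorem.
\end{abstract}

\section{Introduction}

In a constraint satisfaction problem (CSP), one asks whether variables can be given values so that prescribed tuples of them lie in prescribed relations. Schaefer~\cite{Sch} showed that over the Boolean domain every finite set of relations gives a problem that is in $\mathsf P$ or is $\NP$-complete. In a \emph{promise} CSP, each constraint has a strict form $P$ and a weak form $Q\supseteq P$. For a finite family $\Gamma$ of such pairs, $\PCSP(\Gamma)$ is the task of telling strictly satisfiable instances from those that are not even weakly satisfiable. Two examples show both kinds of behavior.

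\smallskip\noindent\textbf{\emph{$(2+\epsilon)$-SAT.}} Clauses have $2g+1$ literals. The strict form asks for $g\ge1$ true literals and the weak form for one. Austrin, Guruswami, and H{\aa}stad~\cite{AGH} proved this $\NP$-hard.

\smallskip\noindent\textbf{\emph{1-in-3 versus Not-All-Equal.}} Clauses have three literals. The strict form asks for exactly one true literal and the weak form for one or two. Each form alone is $\NP$-hard, yet the promise problem is tractable~\cite{BG}.

\smallskip
Both examples are \emph{symmetric}: only the number of true literals in a clause matters. Both are also \emph{folded}, a property that holds whenever variables may be negated. Brakensiek and Guruswami classified all such problems by means of three functions of odd arity $L$, called Parity, Majority, and Alternating-Threshold:
\[
\Par_L(x)=\bigoplus_{i=1}^L x_i,\qquad
\Maj_L(x)=\one\Big[\sum_{i=1}^L x_i>\frac L2\Big],\qquad
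\AT_L(x)=\one\Big[\sum_{i=1}^L(-1)^{i-1}x_i>0\Big].
\]
Their negations are written $\overline{\Par}_L$, $\overline{\Maj}_L$, $\overline{\AT}_L$. Letting $L$ range over the odd positive integers gives what we call the \emph{six families}.

\begin{thm}[Main; {\cite[Theorem 2.16]{BG}}]\label{thm:main}
Let $\Gamma$ be a finite, folded, symmetric family of Boolean promise relations. If one of the six families consists entirely of polymorphisms of $\Gamma$, then $\PCSP(\Gamma)$ can be solved in polynomial time. If not, it is $\NP$-hard.
\end{thm}

We prove this theorem from the following classical facts alone. 3-SAT is $\NP$-hard~\cite{Karp}. Solvability of a system of linear equations can be decided in polynomial time over $\mathbb F_2$, over $\mathbb Z$~\cite{KB}, and over the nonnegative rationals~\cite{Kha}.

\subsection{Proof Overview}

We keep the three-part plan of~\cite{BG}: algorithms, structure of polymorphisms, and hardness. The algorithms are theirs. The savings are in the other two parts.

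View a polymorphism $f$ as a function on sets of coordinates, normalized so that $f(\emptyset)=0$, and call $X$ a 1-set if $f(X)=1$. When Majority or Alternating-Threshold fails, we record just one inequality between three Hamming weights. The two inequalities are mirror images, and the same test exploits both. Without Majority, it shows that minimal 1-sets are small. Without Alternating-Threshold, it shows that for some $r$, a disjoint union of $r$ 1-sets is never a 1-set. By folding, adjoining $r-1$ disjoint 1-sets to an input then always flips $f$, so many disjoint 1-sets would give Parity. Hence a maximal packing of minimal 1-sets covers few coordinates, and setting these to $0$ fixes $f$.

In the hardness reduction, these coordinates become short lists of partial assignments to a 3-CNF formula, one list for each small set of variables. Any two lists contain a compatible pair of entries. We show that this is impossible for an unsatisfiable formula, by making one pair of list positions incompatible at a time.

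\subsection{Earlier Work}

The structural analysis in~\cite[Section 4]{BG} computes the exact images of symmetric relations under Majority and Alternating-Threshold, reduces to four normal forms, and treats each form separately. It reaches Parity through an additive lemma resting on the Frobenius coin problem, and it handles one of the forms with a sensitivity argument adapted from~\cite{AGH}. None of these steps is needed here. Our test in Lemma~\ref{lem:test} is a common generalization of tests applied to three of the normal forms in Lemmas 4.10 and 4.12 of~\cite{BG}.

Ficak, Kozik, Ol\v{s}\'ak, and Stankiewicz~\cite{FKOS} extended the dichotomy to families that are not folded, by a more involved analysis. We do not reprove that extension. We borrow from them the language of 1-sets and the final packing step, which also appears in the revised version of~\cite{BG} and is essentially Nisan's bound on certificate complexity~\cite{Nis}. Related criteria for small fixing sets, for relations that need not be symmetric, are given by Austrin, H{\aa}stad, and Martinsson~\cite{AHM}.

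Hardness in~\cite{BG} and~\cite{FKOS} comes from gap Label Cover, and thus from the PCP theorem and parallel repetition. Barto and Kozik~\cite{BK} discovered that a combinatorial ``Baby PCP theorem'' suffices. Our reduction is essentially theirs: a direct product followed by the long code construction of~\cite{AGH,BG}. Lemma~\ref{lem:lists} is the 3-SAT version of the Baby PCP theorem in the form given by Guruswami, Ren, and Sandeep~\cite{GRS}, and the idea of tracking values that survive on extensions of every small set comes from~\cite{BK,GRS}. The proof in~\cite{GRS} runs two inductions on the list sizes, each with a case distinction. Ours leaves the lists unchanged and repeats one pigeonhole step, at the price of a larger constant.

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:alg} the algorithms. Section~\ref{sec:class} finds small fixing sets, and Section~\ref{sec:hard} derives hardness from them.

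\section{Promise CSPs and Their Polymorphisms}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and $|x|$ for the Hamming weight of a Boolean tuple $x$. A \emph{weight of} $P\subseteq\{0,1\}^k$ is a number $|x|$ with $x\in P$. The relation $P$ is \emph{symmetric} if membership in it depends only on the weight. By $\neg P$ we mean the set of bitwise complements of the tuples in $P$.

\begin{df}
A \emph{promise relation} of arity $k$ is a pair $(P,Q)$ with $P\subseteq Q\subseteq\{0,1\}^k$. A family $\Gamma$ of promise relations is \emph{symmetric} if all its $P$'s and $Q$'s are. An instance of $\PCSP(\Gamma)$ is a set of clauses, each applying some $(P,Q)\in\Gamma$ to a tuple of variables, with repetitions allowed. It is a YES instance if some Boolean assignment puts every tuple in its $P$, and a NO instance if no Boolean assignment puts every tuple in its $Q$. The problem is to distinguish these two cases.
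\end{df}

Let $f:\{0,1\}^N\to\{0,1\}$, where $N$ is a finite nonempty set of coordinates. We identify inputs with subsets of $N$ and put $\overline X=N\setminus X$. A set $X$ is a \emph{1-set} if $f(X)=1$ and a \emph{0-set} if $f(X)=0$. A 1-set is \emph{minimal} if all its proper subsets are 0-sets. The \emph{columns} of a sequence $X_1,\dots,X_k\subseteq N$ are the tuples $(\one[a\in X_1],\dots,\one[a\in X_k])$ for $a\in N$.

\begin{df}
The function $f$ is a \emph{polymorphism} of $(P,Q)$ if $(f(X_1),\dots,f(X_k))\in Q$ whenever all columns of $X_1,\dots,X_k$ lie in $P$. Equivalently, applying $f$ entrywise to tuples of $P$ always gives a tuple of $Q$. We write $\Pol(\Gamma)$ for the set of common polymorphisms of the members of $\Gamma$.
\end{df}

For a map $\pi:N\to N'$, the function $X\mapsto f(\pi^{-1}(X))$ on subsets of $N'$ is a \emph{minor} of $f$. Minors of polymorphisms are polymorphisms, since taking preimages creates no new columns.

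We call $f$ \emph{idempotent} if $f(\emptyset)=0$ and $f(N)=1$, and \emph{folded} if $f(\overline X)\ne f(X)$ for all $X$. The functions $\Par_L$, $\Maj_L$, $\AT_L$ have both properties. A folded polymorphism of $(P,Q)$ is also a polymorphism of $(\neg P,\neg Q)$. A family $\Gamma$ is \emph{folded} if all its polymorphisms are. This holds in particular when $\Gamma$ allows negations, that is, when it contains the pair $P=Q=\{01,10\}$.

\begin{df}
A set $F\subseteq N$ is a \emph{fixing set} of $f$ if $f(X)=f(\emptyset)$ for every $X$ disjoint from $F$.
\end{df}

\section{The Algorithms}\label{sec:alg}

We include the algorithms of~\cite[Section 3]{BG} to keep the proof complete.

\begin{thm}\label{thm:alg}
If $\Gamma$ is finite and $\Pol(\Gamma)$ contains one of the six families, then $\PCSP(\Gamma)$ can be solved in polynomial time.
\end{thm}

\begin{proof}
Take an unknown $v_j$ for each variable $j$ of the instance. For each clause, applying $(P,Q)$ to $(j_1,\dots,j_k)$, take new unknowns $\lambda_x$ for $x\in P$ and impose
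\begin{equation}\label{eq:system}
\sum_{x\in P}\lambda_x=1,\qquad \sum_{x\in P}\lambda_x\,x=(v_{j_1},\dots,v_{j_k}).
\end{equation}
A YES instance gives a solution in zeros and ones, so it passes each of the three tests below. For $g\in\{\Par,\AT,\Maj\}$, we show that if the test for $g$ is passed, then there is an assignment under which the tuple of each clause equals $g_L(x^1,\dots,x^L)$ for some odd $L$ and some $x^1,\dots,x^L\in P$. If every $g_L$ is a polymorphism, this assignment satisfies all the $Q$'s. If every $\overline g_L$ is a polymorphism, its complement does. Either way, NO instances fail the test.

\smallskip\noindent\textbf{Parity.} Test whether \eqref{eq:system} is solvable over $\mathbb F_2$. Assign $v_j$ to $j$. In each clause an odd number of tuples have $\lambda_x=1$, and the tuple of the clause is their sum.

\smallskip\noindent\textbf{Alternating-Threshold.} Test whether \eqref{eq:system} is solvable over $\mathbb Z$. Assign $\one[v_j>0]$ to $j$. For a given clause, list each $x\in P$ exactly $|\lambda_x|$ times, in odd positions if $\lambda_x>0$ and in even positions if $\lambda_x<0$. As $\sum_x\lambda_x=1$, this fills a list of odd length $L$ whose alternating sum is $(v_{j_1},\dots,v_{j_k})$. So $\AT_L$ returns the assigned values.

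\smallskip\noindent\textbf{Majority.} Test whether, for each $j$, the system has a nonnegative rational solution with $v_j=0$ or with $v_j=1$. If so, it has such a solution in which no $v_j$ equals $1/2$. Indeed, start from any nonnegative rational solution. Whenever some $v_j=1/2$, take a rational step toward a solution with $v_j\in\{0,1\}$, short enough that no other $v_i$ becomes $1/2$. Now assign $\one[v_j>1/2]$ to $j$. For a given clause, let $2d$ be an even common denominator of its $\lambda_x$, and list each $x\in P$ exactly $2d\lambda_x$ times. The number of ones in the position of variable $j$ is $2dv_j\neq d$. After appending one arbitrary tuple of $P$, the function $\Maj_{2d+1}$ therefore returns the assigned values.
\end{proof}

\section{Structure of the Polymorphisms}\label{sec:class}

In this section $\Gamma$ is a finite symmetric family whose arities are at most $\kappa$.

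\subsection{Excluding Majority and Alternating-Threshold}

\begin{lem}\label{lem:weights}
Let $(P,Q)$ be a symmetric promise relation of arity $k$, and suppose that $g\in\{\Maj_L,\AT_L\}$ is not a polymorphism of it. After possibly replacing $(P,Q)$ by $(\neg P,\neg Q)$, there are weights $s,t$ of $P$ and an integer $b$ that is not a weight of $Q$ such that $0<s<b\le k$ and
\[
b-s<t\quad\text{if } g=\Maj_L,\qquad\qquad b-s<k-t\quad\text{if } g=\AT_L.
\]
\end{lem}

\begin{proof}
Choose $x^1,\dots,x^L\in P$ with $z=g(x^1,\dots,x^L)\notin Q$, and let $b=|z|$. By symmetry, $b$ is not a weight of $Q$, nor of $P\subseteq Q$. If every $x^i$ were $0^k$ or $1^k$, then $z$ would be one of the $x^i$, by idempotence. So some $x^i$ has weight different from $0$, $k$, and $b$. Since $g$ is folded, we may complement all tuples and relations if necessary and assume that $0<|x^i|<b$. Let $s>0$ be the largest weight of $P$ below $b$.

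Suppose $g=\Maj_L$. Each of the $b$ ones of $z$ occurs in more than half of the $x^i$, so some $x^i$ has weight $t>b/2$. Either $t>b$, or else $t\le s$ and $b<2t\le s+t$. In both cases $b-s<t$.

Suppose $g=\AT_L$. If $b<k$, take $t=s$. If $b=k$, then every entry of $x^1-x^2+\dots+x^L$ is at least $1$, so $|x^1|-|x^2|+\dots+|x^L|\ge k>s$. Thus $P$ has a weight $t\ne s$. Here $s$ is the largest weight of $P$, so $t<s$, which gives $b-s<k-t$.
\end{proof}

\begin{lem}\label{lem:test}
Let $f\in\Pol(\Gamma)$ be folded and idempotent.
\begin{enumerate}
\item[(a)] If some $\Maj_L$ is not in $\Pol(\Gamma)$, then every minimal 1-set of $f$ has fewer than $\kappa$ elements.
\item[(b)] If some $\AT_L$ is not in $\Pol(\Gamma)$, then there is an $r$ with $2\le r\le\kappa$ such that every union of $r$ pairwise disjoint 1-sets of $f$ is a 0-set.
\end{enumerate}
\end{lem}

\begin{proof}
In either case, apply Lemma~\ref{lem:weights} to a pair $(P,Q)\in\Gamma$ on which the function in question fails. Being folded, $f$ remains a polymorphism if the pair is complemented. Put $r=b-s+1$, so that $2\le r\le k\le\kappa$. We have $r\le t$ in case (a) and $r\le k-t$ in case (b). Hence we can choose $T\subseteq[k]$ of size $t$ that contains $[r]$ in case (a) and is disjoint from $[r]$ in case (b).

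Let $M$ be any 1-set, partitioned into $M_1,\dots,M_r$. Take the $k$ sets
\[
M_1,\ \dots,\ M_r,\quad \underbrace{M,\ \dots,\ M}_{s-1},\quad \underbrace{\emptyset,\ \dots,\ \emptyset}_{k-b},
\]
add $\overline M$ to those whose position is in $T$, and call the resulting sets $X_1,\dots,X_k$. Each element of $M$ lies in exactly $s$ of them, and each element of $\overline M$ in exactly $t$. All columns are therefore in $P$, so the number of 1-sets among the $X_i$ is not $b$. For $r<i\le b$, the set $X_i$ is $M$ or $N$, a 1-set. For $i>b$, it is $\emptyset$ or $\overline M$, a 0-set. Consequently $X_i$ is a 0-set for some $i\le r$.

In case (a), $X_i=M_i\cup\overline M$, so its complement $M\setminus M_i$ is a 1-set. If $|M|\ge r$, we can take all parts nonempty, and $M$ is not minimal. In case (b), $X_i=M_i$, so no 1-set can be partitioned into $r$ 1-sets.
\end{proof}

\subsection{Excluding Parity}

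\begin{lem}\label{lem:parity}
Let $f$ be folded and idempotent, and let $r\ge2$ be such that every union of $r$ pairwise disjoint 1-sets is a 0-set. If $L$ is odd and $f$ has $(L-1)(r-1)$ pairwise disjoint 1-sets, then $\Par_L$ is a minor of $f$.
\end{lem}

\begin{proof}
Let $D$ be a union of $r-1$ pairwise disjoint 1-sets, and let $X$ be disjoint from $D$. By hypothesis, $X$ and $X\cup D$ are not both 1-sets. The same holds for $X'=\overline{X\cup D}$ and $X'\cup D=\overline X$, so by folding $X\cup D$ and $X$ are not both 0-sets. Thus $f(X\cup D)\ne f(X)$.

Group the given 1-sets into $L-1$ such unions $D_1,\dots,D_{L-1}$, and let $D_L$ consist of the remaining coordinates, if any. Consider the minor $h(I)=f(\bigcup_{i\in I}D_i)$ for $I\subseteq[L]$. Flipping any of the first $L-1$ inputs flips $h$, just as it flips $\Par_L$. By idempotence the two functions agree at $0^L$ and at $1^L$, and every input is reached from one of these by such flips. So $h=\Par_L$.
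\end{proof}

\subsection{Small Fixing Sets}

\begin{thm}\label{thm:fixing}
If $\Gamma$ is folded and $\Pol(\Gamma)$ contains none of the six families, then every $f\in\Pol(\Gamma)$ has a fixing set of size at most $\kappa^3$.
\end{thm}

\begin{proof}
We may assume that $f$ is idempotent. Otherwise $\neg f$ is idempotent, by folding, and we replace $f$ by $\neg f$ and each $(P,Q)\in\Gamma$ by $(P,\neg Q)$. Applying $\neg f$ to copies of one tuple shows that $P\subseteq\neg Q$, so these are again symmetric promise relations. The replacement negates all polymorphisms, so it preserves both the hypotheses and the fixing sets.

Let $L$ be the least odd number with $\Par_L\notin\Pol(\Gamma)$. Then $L\le\kappa+1$. Indeed, among more than $k+1$ tuples $x^i\in\mathbb F_2^k$, the vectors $(x^i,1)$ are linearly dependent. So a positive even number of the $x^i$ sum to zero, and they can be deleted from any counterexample.

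Since $\Par_L$ is not a minor of $f$, Lemmas~\ref{lem:test}(b) and~\ref{lem:parity} show that $f$ has fewer than $(L-1)(r-1)\le\kappa^2$ pairwise disjoint 1-sets. Let $F$ be the union of a maximal collection of pairwise disjoint minimal 1-sets. By Lemma~\ref{lem:test}(a), $|F|\le\kappa^3$. Every 1-set contains a minimal 1-set, which is nonempty and so meets $F$ by maximality. Hence all sets disjoint from $F$ are 0-sets.
\end{proof}

\section{Hardness}\label{sec:hard}

Fix an integer $C\ge1$ and put $K=6^{C^2}$. Let $\Phi$ be a 3-CNF formula on a set $V$ of variables. Call $U\subseteq V$ \emph{small} if $|U|\le K$. Let $\Sigma_U$ be the set of assignments $U\to\{0,1\}$ that satisfy every clause of $\Phi$ whose variables all lie in $U$. Two partial assignments are \emph{compatible} if they agree wherever both are defined.

\subsection{Lists of Partial Assignments}

Call a family of subsets of $V$ \emph{$q$-rich} if every set of at most $q$ variables is contained in one of its members.

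\begin{claim}\label{claim:rich}
Let $q\ge1$, let $\cA$ be $6q$-rich, and let $Z\subseteq V$ with $|Z|\le3$. Suppose that each member of $\cA$ containing $Z$ belongs to one of the families $\cA_1,\dots,\cA_m$, where $m\le3$. Then some $\cA_\ell$ is $q$-rich.
\end{claim}

\begin{proof}
If not, pick for each $\ell$ a set $Z_\ell$ of size at most $q$ that is contained in no member of $\cA_\ell$. The set $Z\cup Z_1\cup\dots\cup Z_m$ has size at most $3+3q\le6q$, so some member of $\cA$ contains it. That member belongs to no $\cA_\ell$, a contradiction.
\end{proof}

\begin{lem}\label{lem:lists}
Suppose that $\Phi$ is unsatisfiable, and that for each small $U$ we are given $\alpha_U^1,\dots,\alpha_U^C\in\Sigma_U$, not necessarily distinct. Then there are small sets $U,W$ such that $\alpha_U^i$ and $\alpha_W^j$ are incompatible for all $i,j\in[C]$.
\end{lem}

\begin{proof}
Start with $\cA$ and $\cB$ both equal to the family of all small sets, which is $K$-rich. We go through the $C^2$ pairs $(i,j)$ in turn. Each round replaces two $6q$-rich families $\cA,\cB$ by $q$-rich subfamilies in which $\alpha_U^i$ and $\alpha_W^j$ are incompatible for all $U\in\cA$ and $W\in\cB$. After the last round both families are $1$-rich, hence nonempty, and any $U\in\cA$ and $W\in\cB$ will do.

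Here is the round for $(i,j)$. For each variable $v$, Claim~\ref{claim:rich} with $Z=\{v\}$ gives a value $\sigma(v)\in\{0,1\}$ such that
\[
\cB_v=\{W\in\cB:\ v\in W,\ \alpha_W^j(v)=\sigma(v)\}
\]
is $q$-rich. The assignment $\sigma$ violates some clause of $\Phi$; let $Z$ now be the set of variables of that clause. If $U\in\cA$ contains $Z$, then $\alpha_U^i$ satisfies the clause, so it differs from $\sigma$ somewhere on $Z$. By Claim~\ref{claim:rich} again, there is a $v\in Z$ such that
\[
\cA_v=\{U\in\cA:\ v\in U,\ \alpha_U^i(v)\ne\sigma(v)\}
\]
is $q$-rich. Replace $\cA,\cB$ by $\cA_v,\cB_v$ for this $v$.
\end{proof}

\subsection{The Reduction}

\begin{thm}\label{thm:hard}
Let $\Gamma$ be finite and folded. If every polymorphism of $\Gamma$ has a fixing set of size at most $C$, then $\PCSP(\Gamma)$ is $\NP$-hard.
\end{thm}

\begin{proof}
We reduce from 3-SAT. If $\Sigma_U$ is empty for some small $U$, then $\Phi$ is unsatisfiable, and we output a fixed NO instance. One such instance applies every $(P,Q)\in\Gamma$ with $P\neq\emptyset$ to copies of a single variable. A value satisfying all its $Q$'s would give a constant polymorphism, which is not folded.

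Otherwise, create a variable $(U,X)$ for each small $U$ and each $X\subseteq\Sigma_U$.
\begin{enumerate}
\item For each small $U$, each $(P,Q)\in\Gamma$, and each sequence $X_1,\dots,X_k\subseteq\Sigma_U$ whose columns all lie in $P$, add a clause applying $(P,Q)$ to $(U,X_1),\dots,(U,X_k)$.
\item For each small $U$, each $I\subseteq U$, and each $X\subseteq\Sigma_I$, merge the variable $(I,X)$ with the variable $(U,\{\alpha\in\Sigma_U:\alpha|_I\in X\})$.
\end{enumerate}
There are $O(|V|^K)$ small sets, and each contributes a bounded number of variables, clauses, and merges. So the construction takes polynomial time.

\smallskip\noindent\textbf{Completeness.} If $\sigma$ satisfies $\Phi$, give $(U,X)$ the value $\one[\sigma|_U\in X]$. Merged variables receive equal values. Each clause receives one of the columns of its sequence, which lies in $P$.

\smallskip\noindent\textbf{Soundness.} Suppose that some assignment satisfies all the $Q$'s, and let $f_U(X)$ be the value it gives to $(U,X)$. By step 1, $f_U$ is a polymorphism with coordinate set $\Sigma_U$. It therefore has a fixing set $F_U\subseteq\Sigma_U$ of size at most $C$, and $F_U\neq\emptyset$ because $f_U$ is folded.

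Take any small $U,W$ and let $I=U\cap W$. If no member of $F_U$ restricts to an element of $X\subseteq\Sigma_I$, then step 2 and the fixing property give
\[
f_I(X)=f_U(\{\alpha\in\Sigma_U:\alpha|_I\in X\})=f_U(\emptyset)=f_I(\emptyset).
\]
The same holds with $W$ in place of $U$. Now suppose that no member of $F_U$ is compatible with a member of $F_W$, and let $X=\{\alpha|_I:\alpha\in F_U\}$. Then no member of $F_W$ restricts into $X$, and no member of $F_U$ restricts into $\Sigma_I\setminus X$. Hence $f_I(X)=f_I(\emptyset)=f_I(\Sigma_I\setminus X)$, which is impossible because $f_I$ is folded.

So for all small $U,W$, the sets $F_U$ and $F_W$ contain a compatible pair. List each $F_U$ as $\alpha_U^1,\dots,\alpha_U^C$, with repetitions if needed. Lemma~\ref{lem:lists} shows that $\Phi$ is satisfiable.
\end{proof}

Theorem~\ref{thm:alg} gives the tractable half of Theorem~\ref{thm:main}. Theorems~\ref{thm:fixing} and~\ref{thm:hard}, with $C=\kappa^3$, give the hard half. This completes the proof.

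\begin{thebibliography}{99}

\bibitem{AGH}
P.~Austrin, V.~Guruswami, and J.~H{\aa}stad.
$(2+\varepsilon)$-Sat is NP-hard.
\emph{SIAM J. Comput.}, 46(5):1554--1573, 2017.

\bibitem{AHM}
P.~Austrin, J.~H{\aa}stad, and B.~Martinsson.
On the usefulness of promises.
In \emph{Proc. SODA}, 2026. arXiv:2511.21450.

\bibitem{BK}
L.~Barto and M.~Kozik.
Combinatorial gap theorem and reductions between promise CSPs.
In \emph{Proc. SODA}, 2022. arXiv:2107.09423.

\bibitem{BG}
J.~Brakensiek and V.~Guruswami.
Promise constraint satisfaction: Algebraic structure and a symmetric Boolean dichotomy.
\emph{SIAM J. Comput.}, 50(6), 2021. Numbering follows the revised version of arXiv:1704.01937.

\bibitem{FKOS}
M.~Ficak, M.~Kozik, M.~Ol\v{s}\'ak, and S.~Stankiewicz.
Dichotomy for symmetric Boolean PCSPs.
In \emph{Proc. ICALP}, 2019. arXiv:1904.12424.

\bibitem{GRS}
V.~Guruswami, X.~Ren, and S.~Sandeep.
Baby PIH: Parameterized inapproximability of Min CSP.
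In \emph{Proc. CCC}, 2024. arXiv:2310.16344.

\bibitem{KB}
R.~Kannan and A.~Bachem.
Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix.
\emph{SIAM J. Comput.}, 8(4):499--507, 1979.

\bibitem{Karp}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{Kha}
L.~G. Khachiyan.
A polynomial algorithm in linear programming.
\emph{Soviet Math. Dokl.}, 20:191--194, 1979.

\bibitem{Nis}
N.~Nisan.
CREW PRAMs and decision trees.
\emph{SIAM J. Comput.}, 20(6):999--1007, 1991.

\bibitem{Sch}
T.~J. Schaefer.
The complexity of satisfiability problems.
In \emph{Proc. STOC}, pages 216--226, 1978.

\end{thebibliography}

\end{document}
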